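\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Exm}[Thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathfrak H}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\ee}{\mathfrak e}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title{Borcherds products associated with all Thompson series}
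\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the minimal polynomial of any singular value of any Thompson series gives a Borcherds product. More generally we determine, for all subgroups of finite index in $SL_2(\Z)$, the meromorphic modular forms whose product exponents are the coefficients of square index of weakly holomorphic forms of weight $1/2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\MM$ be the space of all weakly holomorphic modular forms of weight $1/2$ on the groups $\Gamma_1(R)$, $4\mid R$, and let $q=e^{2\pi i\tau}$ for $\tau$ in the upper half plane $\HH$. We call
\begin{equation}\label{prod}
F(\tau)=q^{\nu}\prod_{n=1}^\infty(1-q^n)^{A(n)}
\end{equation}
a {\it Borcherds product} if there is a periodic sequence $h_1,h_2,\dots$ in $\MM$ such that $A(n)$ is the coefficient of $q^{n^2}$ in $h_n$. Such sequences arise as components of vector valued forms, but we assume no relation among the $h_n$ and no bound on their level. The product is {\it scalar} if the sequence can be taken constant.

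Borcherds (\cite{B95} Theorem 14.1) proved that a meromorphic modular form on $SL_2(\Z)$ with integer coefficients and leading coefficient $1$ is a scalar Borcherds product if its zeros and poles in $\HH$ are CM points (imaginary quadratic irrationals). He asked for an extension to higher levels (\cite{B95} \S17, problem 10). Building on Zagier's proof \cite{Zagier}, Kim \cite{Kim1} considered the Hauptmodul $t$ of the Atkin--Lehner extension $\Gamma_0(N)^*$ for $N=2,3,5,6$. For Heegner discriminants $-d$ not divisible by the square of a prime factor of $N$, he showed that the weighted class polynomial $\mathcal H_d$ satisfies
\begin{equation}
\mathcal H_d(t(\tau))=q^{-H(d)}\prod_{n=1}^\infty(1-q^n)^{2^{s(n,N)}A_N(n^2,d)}.\tag{$*$}
\end{equation}
Here $H(d)$ is the Hurwitz class number, $s(n,N)$ counts the primes dividing $(n,N)$, and $f_{d,N}=q^{-d}+\sum_{D>0}A_N(D,d)q^D$ is a plus form of weight $1/2$ and level $4N$. He noted that $(*)$ fails for $N=4$, and he later treated the remaining prime levels of genus zero \cite{Kim2}.

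In this article we remove the restrictions on the group and on the discriminant. For $M\ge1$ let $H_M$ be the space of harmonic Maass forms of weight $1/2$, with cuspidal shadow, for the Weil representation of $(\Z/2M\Z,\beta^2/4M)$. Let $H_M^!$ be its subspace of weakly holomorphic forms. We write the holomorphic part of $f_M\in H_M$ as $\sum_{D,\beta}c_M(D,\beta)q^{D/4M}\ee_\beta$, and call the terms with $D<0$ its {\it polar part}. We use several indices $M$ at once, namely those in
$$\EE(N)=\{M:\ M\mid N,\ N/M\text{ squarefree}\},$$
and exponents of the form
\begin{equation}\label{expo}
A(n)=\lambda(n)+\sum_{M\in\EE(N)}c_M(n^2,n),\qquad \lambda\text{ an even function on }\Z/N\Z.
\end{equation}

\begin{Thm}\label{Thompson}
Let $t=q^{-1}+\cdots$ be a Hauptmodul with rational coefficients for a genus zero group $\Gamma$ containing $\Gamma_1(N)$ with finite index, and let $P\in\C[X]$ be monic. Then $P(t(\tau))$ is a Borcherds product if and only if $P\in\Q[X]$ and every root of $P$ is a value of $t$ at a CM point or a cusp.

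In that case the exponents are given by \eqref{expo}, with rational $\lambda$ and weakly holomorphic $f_M\in H_M^!$ having rational coefficients. The polar parts of the $f_M$ are integral and uniquely determined. If $\Gamma\supset\Gamma_0(N)$, one can take $\lambda=0$.
\end{Thm}

Every Thompson series of the monster is such a Hauptmodul, with $\Gamma\supset\Gamma_0(N)$ for some $N$ \cite{B92}. So the theorem applies to the minimal polynomial of each of its singular values.

For arbitrary genus, let $\BB(N)$ be the group of meromorphic functions \eqref{prod} on $\HH$ with rational $A(n)$, such that all zeros and poles in $\HH$ are CM points and some power is a meromorphic modular form of integral weight on $\Gamma_1(N)$.

\begin{Thm}\label{formula}
The exponents of every $F\in\BB(N)$ are given by \eqref{expo}, with real $\lambda$ and forms $f_M\in H_M$ having real coefficients and integral polar parts. These polar parts are uniquely determined by $F$. If a power of $F$ is modular on $\Gamma_0(N)$, one can take $\lambda=0$.
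\end{Thm}

\begin{Thm}\label{class}
There is a homomorphism $\Lambda$ from $\bigcup_N\BB(N)$ to the additive group of cusp forms of weight $2$ with the following properties.
\begin{enumerate}
\item[(i)] For $F\in\BB(N)$, the forms $f_M$ are all weakly holomorphic if and only if $\Lambda(F)=0$. If the divisor of $F$ on $\HH$ is invariant under $\gamma\in GL_2^+(\Q)$, then $\Lambda(F)|_2\gamma=\Lambda(F)$.
\item[(ii)] Let $F$ be a meromorphic function \eqref{prod} with complex $A(n)$, some power of which is a meromorphic modular form on a subgroup of finite index in $SL_2(\Z)$. Then $F$ is a Borcherds product if and only if $F\in\BB(N)$ for some $N$ and $\Lambda(F)=0$.
\item[(iii)] A Borcherds product $F\in\BB(N)$ is scalar if and only if $c_M(D,\beta)=c_M(D,\beta')$ whenever $M\in\EE(N)$, $D<0$ and $\beta'\equiv\pm\beta$ modulo each prime power dividing $2M$.
\item[(iv)] The complex span of $\Lambda(\BB(N))$ is the span of the forms $g(d\tau)$, where $g$ is a newform of weight $2$ on $\Gamma_0(M)$, $dM\mid N$, and $L(g,s)$ vanishes at $s=1$ to odd order at least $3$.
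\end{enumerate}
\end{Thm}

Thus all elements of $\BB(N)$ are Borcherds products exactly when there is no newform as in (iv). For $N=5077$ there is one \cite{GZ}, and then weakly holomorphic forms of higher level do not help.

The closest earlier work is that of Bruinier and Ono \cite{BO}, who lifted the forms in $H_N$ to infinite products, and of Bruinier and Schwagenscheidt \cite{BS}. The latter obtained Theorem \ref{formula}, with the single form $f_N$, for forms on $\Gamma_0(N)$ whose divisor is Fricke invariant and consists of Heegner divisors of level $N$ and a rational cuspidal divisor. Both papers explain the role of $L'(g,1)$ for the one space $H_N^!$, and we use their results. Related constructions are in \cite{BL,DHR,Zhang}. The new ingredients here are a basis for all rational CM divisors on $X_0(N)$ (Lemma \ref{basis}), an obstruction which is equivariant under $GL_2^+(\Q)$ and so vanishes in genus zero (Lemma \ref{Lambda}), and an argument which recovers the obstruction from the exponents alone. We do not consider twisted products, and we do not assert that all coefficients of the $f_M$ are integers.

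We prove Theorem \ref{formula} in \S3 and the other two theorems in \S4. In \S5 we give examples and return to $(*)$.

\section{Preliminaries}
\subsection{Borcherds lifts}
Division by $\theta=\sum q^{n^2}$ identifies the weakly holomorphic forms of weight $1$ on $\Gamma_1(R)$ with those of weight $1/2$. Hence $\MM$ is spanned by forms with integer coefficients. It is stable under $U_d:\sum c(D)q^D\mapsto\sum c(dD)q^D$ and under restriction of $D$ to a residue class.

We regard divisors as functions on $\HH$, so that $(\dv F)(z)=\ord_zF$. Let $V$ be the space of rational $2\times2$ matrices of trace zero, with $GL_2$ acting by conjugation. An element $x$ with $\det x>0$ has one fixed point $z_x\in\HH$. Let $\kappa\in\Q_{>0}$, and let $L$ be an even lattice in the space $(V,-\kappa\det)$ of signature $(2,1)$, with dual $L'$ and Weil representation $\rho_L$. For a harmonic Maass form $f$ of weight $1/2$ for $\rho_L$ with holomorphic part $\sum c(D,\mu)q^{\kappa D}\ee_\mu$ we have $c(D,\mu)=c(D,-\mu)$, and we put
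$$Z(f)(z)=\frac12\sum_{x\in L',\ z_x=z}c(-\det x,x).$$
If $f$ is weakly holomorphic with integer coefficients, then $Z(f)$ is the divisor of its Borcherds lift (\cite{B98} Theorem 13.3). Such $f$ span all weakly holomorphic forms for $\rho_L$ \cite{McGraw}. We let $\DD^!$ be the complex span of the $Z(f)$, for all $\kappa$, all $L$ and all weakly holomorphic $f$. It is stable under $GL_2^+(\Q)$.

\subsection{Heegner divisors}
Identify the quadratic form $[a,b,c]$ with $\sm{-b&-2c\\2a&b}\in V$. The space $H_M$ corresponds to $\kappa=1/4M$, with $L'$ the set of integral forms with $M\mid a$, and $L'/L\cong\Z/2M\Z$ through $b$. For $D<0$ and $\beta^2\equiv D\pmod{4M}$, let $Z_{M,D,\beta}$ be the characteristic function of the roots in $\HH$ of the positive definite integral forms of discriminant $D$ with $M\mid a$ and $b\equiv\beta\pmod{2M}$. Then
$$Z(f)=\sum_{D<0}\ \sum_{\beta\bmod 2M}c(D,\beta)Z_{M,D,\beta}\qquad(f\in H_M).$$
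For a $\Gamma_0(M)$-invariant divisor $Z$, let $\cl Z\in J_0(M)(\C)\otimes\C$ be the class of $\sum_{z\in Y_0(M)}Z(z)w_z^{-1}([z]-[\infty])$, where $w_z$ is the order of the stabilizer of $z$ in $\Gamma_0(M)/\{\pm1\}$. We use the following known facts.
\begin{enumerate}
\item[(F1)] Every finite family $c(D,\beta)=c(D,-\beta)$ as above is the polar part of some $f\in H_M$. This $f$ is unique up to a holomorphic modular form, and it can be chosen with real coefficients if the family is real. Moreover $\dim H_M/H_M^!=\dim J_{2,M}^{\rm cusp}$ (\cite{BF} \S3, \cite{BS} \S1 and Lemma 4.4).
\item[(F2)] If $f\in H_M$ has real coefficients and integral polar part, then for some real $\rho$ the product $\Psi(f)=q^\rho\prod(1-q^n)^{c(n^2,n)}$ is a meromorphic modular form of real weight on $\Gamma_0(M)$, with unitary multiplier and divisor $Z(f)$. Its order at the cusp $a/c$ depends only on $(c,M)$ (\cite{BO} Theorem 6.1, in the form given in \cite{BS} \S1.1).
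\item[(F3)] For $d\mid M$ we have $\eta(d\tau)\eta(M\tau/d)=\Psi(f)$ for a holomorphic $f\in H_M^!$ with rational coefficients (\cite{BS} Corollary 4.3).
\item[(F4)] We have $\dim J_{2,M}^{\rm cusp}=\sum_{d^2M'\mid M}n^-(M')$, summed over pairs $(d,M')$. Here $n^-(M')$ is the number of newforms of weight $2$ on $\Gamma_0(M')$ with root number $-1$ \cite{SZ}.
\item[(F5)] We have $\cl Z(f)=0$ for $f\in H_M^!$. If $g$ is a newform of level $M$ with root number $-1$, then the $g$-isotypic components of all $\cl Z(f)$, $f\in H_M$, vanish if and only if $L'(g,1)=0$ (\cite{GZ,GKZ}; see \cite{BO} \S7 and \cite{BS} Theorem 1.3).
\end{enumerate}

\subsection{Waldspurger's theorem}
Let $\pi=\pi_\infty\otimes\pi_f$ be the cuspidal representation of $PGL_2(\A)$ attached to a newform of weight $2$. At each place choose a quaternion algebra to which $\pi_v$ transfers, split at almost all places. Let $\sigma_v$ be the theta lift of the transfer to $Mp_2(\Q_v)$, taken for the reduced norm on elements of trace zero and the standard additive character $\psi$. Waldspurger \cite{Wald} proved that $\bigotimes\sigma_v$ is cuspidal automorphic if and only if the root number of $\pi$ is $(-1)^r$, where $r$ is the number of non-split algebras (see also \cite{GI} \S1).

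Suppose that the root number is $-1$, and take the division algebra at $\infty$ only. Then $\sigma_\infty$ is the lift of the trivial representation of $SO(3)$, which is the holomorphic discrete series of weight $3/2$. Also $\pi_f\otimes\sigma_f$ is a quotient of the Weil representation on the Schwartz space $\mathcal S$ of $(V(\A_f),\det)$. We therefore get a non-zero equivariant map
$$\varphi\longmapsto\vartheta(\tau,\varphi)=\sum_{m\in\Q_{>0}}b(m,\varphi)q^m,\qquad b(m,\varphi)\in\pi_f,$$
from $\mathcal S$ to cusp forms of weight $3/2$ with values in $\pi_f$. It has the formal properties of a ternary theta series:
\begin{enumerate}
\item[(W1)] $b(m,g\varphi)=g\,b(m,\varphi)$ for $g\in GL_2(\A_f)$.
\item[(W2)] $b(s^2m,\varphi)=b(m,\varphi(s\,\cdot))$ for $s\in\Q^\times$. In particular $b$ kills odd functions.
\item[(W3)] $b(m,\varphi)$ depends only on the restriction of $\varphi$ to $V_m(\A_f)=\{x:\det x=m\}$.
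\item[(W4)] For $\kappa,L$ as in \S2.1, $\sum_{\mu\in L'/L}\vartheta(\kappa\tau,1_{\mu+\hat L})\ee_\mu$ is a cusp form for the dual of $\rho_L$.
\end{enumerate}
Indeed, (W2) is the action of $\diag(s,s^{-1})$. For (W3), the element $\sm{1&u\\0&1}$, $u\in\A_f$, multiplies $\varphi(x)$ by $\psi(u\det x)$ and $b(m,\varphi)$ by $\psi(um)$, and one averages over $u$ in a large compact subgroup. Finally (W4) is the action of $Mp_2(\Z)$ after conjugation by $\diag(\kappa,1)$, which turns the Weil representation of $\det$ into that of $\kappa\det$.

We keep the following notation.
\begin{itemize}
\item $e(x)=e^{2\pi ix}$.
\item $K_0(N)$: the matrices in $GL_2(\hat\Z)$ which are upper triangular modulo $N$.
\item $\DD_N(\Z)$: the integer valued functions on $\HH$ which are $\Gamma_0(N)$-invariant, supported on finitely many orbits of CM points, and Galois invariant on $Y_0(N)(\overline\Q)$.
\item $\DD_N=\DD_N(\Z)\otimes\C$.
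\item $S^-(N)$: the span of the $g(d\tau)$, where $g$ is a newform of weight $2$ on $\Gamma_0(M)$ with root number $-1$ and $dM\mid N$.
\end{itemize}

\section{Proof of Theorem \ref{formula}}
We begin with a local statement, proved by the method of isogeny volcanoes (compare \cite{Clark}). Fix an imaginary quadratic field $K$ and a prime $p$. Put $K_p=K\otimes\Q_p$, and let $\OO_c$ be the order of index $p^c$ in its maximal order. Every $\Z_p$-lattice in $K_p$ is $u\OO_c$ with $u\in K_p^\times$ and a unique $c$, which we call its {\it depth}. A lattice is $\OO_c$-stable if and only if its depth is at most $c$.

A {\it chain} of length $n$ is a pair of lattices $I_0\supset I_n$ with $I_0/I_n$ cyclic of order $p^n$. We write $I_m$ for the intermediate lattice of index $p^m$ in $I_0$, and $X_n$ for the set of $K_p^\times$-orbits of chains. For $0\le m\le n$ and a ring homomorphism $\epsilon:\OO_c\to\Z/p^m\Z$, let $\phi_{m,c,\epsilon}$ be the characteristic function on $X_n$ of the chains for which $I_0$ and $I_m$ are $\OO_c$-stable and $\OO_c$ acts on $I_0/I_m$ through $\epsilon$.

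\begin{Lem}\label{local}
The functions $\phi_{m,c,\epsilon}$ with $m\in\{n,n-1\}$, $m\ge0$, form a $\Z$-basis of the finitely supported functions $X_n\to\Z$.
\end{Lem}
\begin{proof}
If $I_0$ and $I_n$ have depths $a$ and $b$, define the height of the chain to be $\max(2a,2b-1)$.

A chain of height $2c$ has $b\le a=c$. After scaling, $I_0=\OO_c$ and $I_n$ is the kernel of a unique $\epsilon:\OO_c\to\Z/p^n\Z$. So the orbits of height $2c$ correspond bijectively to these $\epsilon$. The support of $\phi_{n,c,\epsilon}$ consists of the orbit attached to $\epsilon$ and of orbits of smaller height.

A chain of height $2c+1$ has $a\le c$ and $b=c+1$, so $n\ge1$. The lattice $\OO_cI_n$ has depth $c$, lies in $I_0$ and contains $I_n$ with index $p$. Hence it is $I_{n-1}$. Duality for the trace form reverses chains, and preserves depths and the action on the quotient. By the previous paragraph, each $\epsilon:\OO_c\to\Z/p^{n-1}\Z$ therefore comes from exactly one orbit of chains $I_0\supset I_{n-1}$ with $I_0$ stable under $\OO_c$ and $I_{n-1}$ of depth $c$.

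Take such a chain, with $I_{n-1}=\OO_c$. The lattices $I$ of depth $c+1$ with $\OO_cI=\OO_c$ are the $u\OO_{c+1}$, $u\in\OO_c^\times$. They are permuted transitively by $\OO_c^\times$, which fixes $I_0$. None lies in $pI_0$, because $\OO_cI=I_{n-1}$ does not, and so $I_0/I$ is cyclic. Thus the orbits of height $2c+1$ correspond bijectively to the $\epsilon:\OO_c\to\Z/p^{n-1}\Z$.

A chain in the support of $\phi_{n-1,c,\epsilon}$ has $a\le c$. It also has $b\le c+1$, since $\OO_{c+1}I_n\subset I_n+pI_{n-1}=I_n$. So this support consists of the orbit attached to $\epsilon$ and of orbits of smaller height. There are finitely many orbits of each height, and our functions are unitriangular with respect to the height. The lemma follows.
\end{proof}

\begin{Lem}\label{basis}
The map $(f_M)\mapsto\sum_{M\in\EE(N)}Z(f_M)$ induces an isomorphism from the group of tuples of integral polar parts onto $\DD_N(\Z)$.
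\end{Lem}
\begin{proof}
Fix $K$. Sending $z$ to the pair $\Z z+\Z\supset\Z Nz+\Z$ identifies $\Gamma_0(N)\backslash(K\cap\HH)$ with the $K^\times$-classes of pairs of lattices in $K$ with cyclic quotient of order $N$. By the main theorem of complex multiplication, the orbits of $\operatorname{Gal}(\overline\Q/K)$ are the orbits of the finite ideles of $K$. They form the restricted product of the sets $X_n$, $p^n\,\|\,N$, with respect to the orbits of depth zero.

By Lemma \ref{local}, the products of local basis functions are a basis of the finitely supported functions on this set. Such a product is indexed by $M\in\EE(N)$, an order $\OO\subset K$, and a homomorphism $\epsilon:\OO\to\Z/M\Z$. If $\OO$ has discriminant $D$, then $\epsilon$ corresponds to the class $\beta\bmod2M$, with $\beta^2\equiv D\pmod{4M}$, for which $\xi=(\beta+\sqrt D)/2$ lies in $\ker\epsilon$. The product is the characteristic function of the condition
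$$\xi(\Z z+\Z)\subset\Z Mz+\Z.$$
Let $[a,b,c]$ be the positive definite rational form of discriminant $D$ with root $z$. Then
$$\xi z=\frac{\beta-b}2z-c,\qquad \xi=az+\frac{\beta+b}2.$$
So the condition says that $c\in\Z$, $a\in M\Z$ and $b\in\beta+2M\Z$, and the product is $Z_{M,D,\beta}$.

Complex conjugation acts by $z\mapsto-\bar z$ and exchanges $Z_{M,D,\beta}$ with $Z_{M,D,-\beta}$. Hence the divisors invariant under $\operatorname{Gal}(\overline\Q/\Q)$ are those whose coordinates are even in $\beta$. Now sum over all $K$.
\end{proof}

For a modular form $U$ and $\gamma=\sm{a&b\\c&d}\in SL_2(\Z)$, let $\nu_U(\gamma)$ be the leading exponent of $q$ in $U|\gamma$. Let $\mathcal V$ be the space of real functions of $\gamma$ which depend only on $\delta=(c,N)$ and on $\pm a\bmod\delta$. These data correspond to the classes $\pm a/\delta$ in $\frac1N\Z/\Z$, so $\dim\mathcal V=\lfloor N/2\rfloor+1$.

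\begin{Lem}\label{descent}
If $F\in\BB(N)$, then $\nu_F\in\mathcal V$, $\dv F\in\DD_N(\Z)$ and $\cl(\dv F)=0$.
\end{Lem}
\begin{proof}
Taking a power and dividing by a power of $\Delta=\eta^{24}$, we may assume that $F$ is a modular function on $\Gamma_1(N)$ with rational coefficients. The group $GL_2(\Z/N\Z)$ acts on the field of modular functions of level $N$ with coefficients in $\Q(e(1/N))$. Here $SL_2$ acts by substitution and $\diag(1,d)$ acts on the coefficients. The subgroup $B=\pm\sm{1&*\\0&*}$ fixes $F$ and preserves leading exponents. Hence $\nu_F(\gamma)$ depends only on $B\gamma B$, which means that $\nu_F\in\mathcal V$.

Apply Shimura's reciprocity law (\cite{Shimura} Theorem 6.31) at a CM point $z$ to the ideles in $\hat\Z^\times$. It shows that scalar matrices preserve the local ring at $z$, and hence $\ord_z$. The scalar $d=\diag(1,d^2)\diag(d,d^{-1})$ sends $F$ to $F\circ\gamma_d$, where $\gamma_d\in SL_2(\Z)$ is congruent to $\diag(d,d^{-1})$. So all $F\circ\gamma_d$ have the same divisor on $\HH$. They have rational coefficients because scalars are central. Their product is a function on $X_0(N)$ defined over $\Q$ whose divisor on $\HH$ is a positive multiple of $\dv F$. The other two assertions follow, the last by the Manin--Drinfeld theorem.
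\end{proof}

We can now prove the theorem. Suppose that a form $U$ of real weight with unitary multiplier has no zero or pole in $\HH$ and has $\nu_U=0$. Then $U$ is constant: its weight is zero by the valence formula, and $\log|U|$ is a bounded harmonic function on the modular curve.

For even $\lambda:\Z/N\Z\to\R$ put
$$\eta_\lambda=q^{\frac N4\sum_{a=1}^N\lambda(a)B_2(a/N)}\prod_{n\ge1}(1-q^n)^{\lambda(n)},$$
where $B_2$ is the Bernoulli polynomial. This is a product of real powers of $\eta(N\tau)$ and of Siegel functions, which belong to $\BB(N)$ and have no zeros or poles in $\HH$ \cite{KL}. So $\lambda\mapsto\nu_{\eta_\lambda}$ is a linear map to $\mathcal V$. It is injective by the previous paragraph, and hence bijective by dimension.

Let $F\in\BB(N)$. By Lemmas \ref{basis} and \ref{descent} and (F1), there are real $f_M$ with integral polar parts such that $\dv F=\sum Z(f_M)$. For any such choice, $U=F/\prod\Psi(f_M)$ has no zero or pole in $\HH$, and $\nu_U\in\mathcal V$ by (F2). Therefore $U=\eta_\lambda$ for some $\lambda$, which is \eqref{expo}. Conversely \eqref{expo} implies $\dv F=\sum Z(f_M)$, so the polar parts are unique by Lemma \ref{basis}.

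If a power of $F$ is modular on $\Gamma_0(N)$, then $\nu_U$ depends only on $\delta$. The same dimension count shows that $U$ is a product of real powers of the $\eta(d\tau)$, $d\mid N$. By (F3) for the indices $N$ and $N/p$, the functions
$$\eta(\tau)\eta(N\tau)\quad\text{and}\quad\frac{\eta(d\tau)}{\eta(d\tau/p)}=\frac{\eta(d\tau)\eta(N\tau/d)}{\eta(d\tau/p)\eta(N\tau/d)}\qquad(p\mid d\mid N)$$
are quotients of lifts of holomorphic forms. Every $\eta(d\tau)$ is a product of rational powers of these functions. So $U$ can be absorbed into the $f_M$, and this preserves rationality if $\lambda$ and the $f_M$ are rational. \qed

\section{Proof of Theorems \ref{Thompson} and \ref{class}}
For a family $\Phi=(\varphi_m)_{m\in\Q_{>0}}$ of even functions in $\mathcal S$, almost all zero, put
$$Z_\Phi(z)=\frac12\sum_{x\in V,\ z_x=z}\varphi_{\det x}(x),\qquad\tilde\varphi_m(x)=\sum_{s\in\Q_{>0}}\varphi_{s^2m}(sx).$$
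Let $\DD$ be the space of all $Z_\Phi$. It contains $Z(f)$, for which $\varphi_m=\sum_\mu c(-m,\mu)1_{\mu+\hat L}$. We need four lemmas.

\begin{Lem}\label{adelic}
{\rm(i)} $Z_\Phi=0$ if and only if each $\tilde\varphi_m$ vanishes on $V_m(\A_f)$.

\noindent{\rm(ii)} $\DD_N$ consists of the $Z_\Phi$ with $\Phi$ invariant under $K_0(N)$.
\end{Lem}
\begin{proof}
(i) We have $Z_\Phi(z_x)=\tilde\varphi_m(x)$ for $x\in V_m(\Q)$, so it suffices to show that $V_m(\Q)$ is dense in $V_m(\A_f)$. Fix $x_0\in V_m(\Q)$ and let $K=\Q(x_0)$. The group $GL_2(\A_f)$ is transitive on $V_m(\A_f)$, and the stabilizer of $x_0$ is $\A_{K,f}^\times$. Since $K$ is imaginary, class field theory gives $\A_f^\times=\Q^\times\operatorname{Norm}(\A_{K,f}^\times)$. Hence $V_m(\A_f)=SL_2(\A_f)GL_2(\Q)x_0$, and strong approximation for $SL_2$ gives the density.

(ii) The coset $\beta$ of the lattice in \S2.2 consists of the $x$ for which $(\beta+x)/2$ is integral with first column divisible by $M$. This condition is $K_0(M)$-invariant, so Lemma \ref{basis} gives one inclusion.

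Conversely let $\Phi$ be invariant. If $z,z'\in K\cap\HH$ are conjugate over $K$ on $Y_0(N)$, then $s\binom z1=k\binom{z'}1$ for an idele $s$ and some $k\in K_0(N)$. The matrices of multiplication by $\sqrt{-m}\in K$ in the two bases are then conjugate under $k$, so $Z_\Phi(z)=Z_\Phi(z')$. The element $\diag(1,-1)\in K_0(N)$ gives $Z_\Phi(-\bar z)=Z_\Phi(z)$.
\end{proof}

Let $\iota_p$ be the involution of $V(\A_f)$ which changes the sign of the $p$-component. By (i) it induces an involution of $\DD$, commuting with $GL_2^+(\Q)$. On $Z(f)$ it acts through the automorphism of $L'/L$ which is $-1$ on the $p$-part and $1$ on the rest.

\begin{Lem}\label{Lambda}
There is a linear map $\Lambda$ from $\DD$ to cusp forms of weight $2$ such that:
\begin{enumerate}
\item[(i)] $\Lambda(Z\circ\gamma)=\Lambda(Z)|_2\gamma$ for $\gamma\in GL_2^+(\Q)$, and $\Lambda(\DD^!)=0$;
\item[(ii)] $\Lambda$ maps $\DD_N$ onto $S^-(N)$, with kernel $\sum_{M\in\EE(N)}Z(H_M^!)$.
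\end{enumerate}
\end{Lem}
\begin{proof}
For $\pi$ with root number $-1$ as in \S2.3, put $\Lambda_\pi(\Phi)=\sum_mb(m,\varphi_m)\in\pi_f$. By (W2) this is the sum of the $b(m,\tilde\varphi_m)$ over representatives $m$ of the square classes. By (W3) and Lemma \ref{adelic}(i) it depends only on $Z_\Phi$. It vanishes for almost all $\pi$, since $\Phi$ is fixed by an open subgroup of $GL_2(\A_f)$.

A vector $v\in\pi_f$ determines a classical cusp form $g_v$ on $\HH$, with $g_{\gamma^{-1}v}=g_v|_2\gamma$ for $\gamma\in GL_2^+(\Q)$. We define $\Lambda(Z_\Phi)=\sum_\pi g_{\Lambda_\pi(\Phi)}$, which is equivariant by (W1). If $\Phi$ comes from a weakly holomorphic $f=\sum f_\mu\ee_\mu$, then $\Lambda_\pi(\Phi)$ is the constant term of $\sum_\mu f_\mu(\tau)\vartheta(\kappa\tau,1_{\mu+\hat L})$. By (W4) this sum is a weakly holomorphic form of weight $2$ on $SL_2(\Z)$, so its constant term is zero. This proves (i).

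The map $\Phi\mapsto(\Lambda_\pi(\Phi))_\pi$ is $GL_2(\A_f)$-equivariant and has non-zero components. The $\pi_f$ are irreducible and pairwise inequivalent, so the map is onto $\bigoplus\pi_f$. Taking $K_0(N)$-invariants and using Lemma \ref{adelic}(ii) gives $\Lambda(\DD_N)=S^-(N)$.

The kernel contains $\sum Z(H_M^!)$. By Lemma \ref{basis}, (F1) and (F4), the codimension of this subspace in $\DD_N$ is
$$\sum_{M\in\EE(N)}\sum_{d^2M'\mid M}n^-(M')=\sum_{M'\mid N}n^-(M')\,\#\{(k,d):k\text{ squarefree},\ kd^2\mid N/M'\}.$$
The pairs $(k,d)$ correspond to the divisors of $N/M'$, so the sum equals $\dim S^-(N)$. Hence the subspace is the whole kernel.
\end{proof}

Let $\GG$ be the space of meromorphic functions on $\HH$ which have an expansion $\sum_{m\ge1}a(m)q^m$ for large $\operatorname{Im}\tau$, and whose poles are simple and lie in finitely many $SL_2(\Z)$-orbits. For $G\in\GG$ let $\Res G$ be the divisor $z\mapsto-2\pi i\operatorname{res}_zG$. The next lemma uses a rescaled hyperbolic plane, as in \cite{LZ,DHR}.

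\begin{Lem}\label{lift}
Let $h=\sum c(D)q^D\in\MM$ be a form on $\Gamma_0(R)$ with character $\chi$ modulo $R$. Then
$$G_h=\sum_{(nk,R)=1}\bar\chi(n)\,n\,c(n^2)q^{nk}\qquad(n,k\ge1)$$
belongs to $\GG$, and $\Res G_h\in\DD^!$. If $\chi$ is trivial, then $\Res G_h$ is fixed by all $\iota_p$.
\end{Lem}
\begin{proof}
We may assume that $h\ne0$, so $\chi$ is even. Write $x=\sm{n&2u\\v/2&-n}$, so that $-\det x=n^2+uv$. Put $R'=4R^2$ and $\kappa=1$, and let $L$ be given by $n\in R\Z$, $u\in\Z$, $v\in R'\Z$. Then $\rho_L$ is the tensor product of the Weil representations for the coordinate $n$ and for the coordinates $(u,v)$.

In the first factor, $\Gamma_0(R')$ acts on $w=\sum_{n\in\Z/R\Z}\bar\chi(n)\ee_n$ by $\chi$ times the theta multiplier (\cite{Shintani} Proposition 1.6). This is the multiplier of $h$. In the second factor put
$$y_{(a,d)}=\frac1{R'}\sum_{u\in\frac1{R'}\Z/\Z}e(-du)\ee_{u,a}\qquad(a,d\in\Z/R'\Z).$$
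The generators $T$ and $S$ send $y_{(a,d)}$ to $y_{(a,d-a)}$ and $y_{(-d,a)}$. So any $\gamma$ sends it to $y_{(a,d)\gamma^{-1}}$, and $y=\sum_{(d,R')=1}y_{(0,d)}$ is fixed by $\Gamma_0(R')$. Therefore
$$f=\sum_{\gamma\in\tilde\Gamma_0(R')\backslash Mp_2(\Z)}(h|_{1/2}\gamma)\,\rho_L(\gamma)^{-1}(w\otimes y)$$
is a well defined weakly holomorphic form for $\rho_L$.

Only the trivial coset contributes to the components with $v=0$. Hence $\sum_ue(ku)f_{n,u,0}$ equals $\bar\chi(n)h$ if $n\in\Z$ and $(nk,R)=1$, and is zero otherwise. For a form with integer coefficients $c_f$, the Borcherds lift is a constant times a power of $q$ times
$$\prod_{n>0}\prod_u\bigl(1-e(n\tau+u)\bigr)^{c_f(n^2,(n,u,0))}$$
(\cite{B98} Theorem 13.3). Take logarithmic derivatives and extend by linearity. This shows that $\sum_{n,k>0}nq^{nk}\sum_ue(ku)c_f(n^2,(n,u,0))$ is meromorphic on $\HH$, with simple poles and $\Res$ equal to $Z(f)$. For our $f$ this series is $G_h$.

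Finally, $\iota_p$ commutes with $\rho_L$, and it fixes $w\otimes y$ when $\chi$ is trivial.
\end{proof}

\begin{Lem}\label{sieve}
Let $E=\sum_{(nk,R)=1}s(n)q^{nk}\in\GG$, and let $(r,R)=1$. If $s(n)=0$ for all $n\equiv r\pmod R$, then $E$ has no poles in $\HH$.
\end{Lem}
\begin{proof}
Write $E=\sum a(m)q^m$, and for $(k,R)=1$ put $E_k=\sum_{km\equiv r\,(R)}a(m)q^m$. This is a combination of rational translates of $E$, so $E_k\in\GG$. By M\"obius inversion,
\begin{equation}\label{moebius}
\sum_{(k,R)=1}\mu(k)E_k(k\tau)=\sum_{n\equiv r\,(R)}s(n)q^n=0.
\end{equation}
On a compact subset of $\HH$ we have $E_k(k\tau)=O(|q|^k)$ for large $k$. So \eqref{moebius} is an identity of meromorphic functions on $\HH$.

Suppose that $E$ has a pole. Among the poles of the finitely many functions $E_k$, choose one, $z_0$, with largest imaginary part. Let $\ell$ be a large prime such that $E_\ell$ has a pole at $z_0$. At $\tau=z_0/\ell$ the term $k=\ell$ of \eqref{moebius} has a pole, and the other terms with $\ell\mid k$ have none. We get a contradiction once we show that, for $\ell\nmid k$, the point $kz_0/\ell$ lies outside the finitely many $SL_2(\Z)$-orbits which contain poles.

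If $z_0$ is a root of an integral form $[a,b,c]$, then $kz_0/\ell$ is a root of $[a\ell^2,bk\ell,ck^2]$. For $\ell\nmid c$ the associated primitive form has discriminant divisible by $\ell^2$. This excludes the given orbits when $\ell$ is large.

If $z_0$ is not a CM point, its stabilizer in $GL_2^+(\Q)$ consists of scalars. The relevant orbits are $SL_2(\Z)g_iz_0$ for finitely many $g_i\in GL_2^+(\Q)$. If $kz_0/\ell$ lay in one of them, $k\ell/\det g_i$ would be a rational square. This is impossible for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Put $\Lambda(F)=\Lambda(\dv F)$. Part (i) follows from Lemmas \ref{basis} and \ref{Lambda} and (F1).

(ii) If $F\in\BB(N)$ and $\Lambda(F)=0$, then the forms
$$h_n=\frac12\sum_{k\in\Z}\lambda(k)q^{k^2}+\sum_{M\in\EE(N)}\sum_Dc_M(D,n)q^D$$
lie in $\MM$ and show that $F$ is a Borcherds product. Conversely let $F$ be a Borcherds product, with sequence $(h_n)$. Put $Z=\dv F$ and
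$$G=\nu-\frac1{2\pi i}\frac{F'}F=\sum_{n,k\ge1}nA(n)q^{nk}=\sum_ma(m)q^m.$$
Then $G\in\GG$ and $\Res G=Z$. We proceed in four steps.

{\it Step 1: restricting the indices.} The characteristic function of a periodic set $S\subset\Z$ is a finite sum $\sum_{x\in\Q/\Z}\alpha_xe(mx)$. For a function or divisor $Y$ of period $1$, put $(Y|S)(\tau)=\sum\alpha_xY(\tau+x)$. On $q$-series this keeps the terms with index in $S$.

Fix $d\ge1$, and put $A_d(n)=\sum_{d'\mid d}d'A(d'n)$ and $h=\sum_{d'\mid d}d'\,h_{d'}|U_{d'^2}$. Choose a multiple $R$ of $d$, of the period of $(h_n)$ and of the level of $h$. For $n\equiv1\pmod R$, the number $A_d(n)$ is the coefficient of $q^{n^2}$ in $h$. Let $S_d=\{dm:(m,R)=1\}$ and
$$G_d=\sum_{(m,R)=1}a(dm)q^m=\sum_{(nk,R)=1}nA_d(n)q^{nk}.$$
Then $G_d(d\tau)=(G|S_d)(\tau)$, so $G_d\in\GG$. Decompose $h=\sum h^\chi$ according to the characters modulo $R$. Lemma \ref{sieve} with $r=1$ shows that $G_d-\sum_\chi G_{h^\chi}$ has no poles. By Lemma \ref{lift},
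\begin{equation}\label{key}
Z|S_d\in\DD^!\qquad\text{for all }d\ge1.
\end{equation}

{\it Step 2: the divisor is supported on CM points.} For $z\in\HH$, the function $x\mapsto Z(z+x)$ on $\Q/\Z$ has finite support. Its Fourier transform $\hat Z_z(m)=\sum_xZ(z+x)e(-mx)$ is periodic in $m$. Passing to $Z|S$ multiplies the transform by the characteristic function of $S$. If $z$ is not a CM point, \eqref{key} gives $\hat Z_z(d)=0$ for all $d\ge1$, and so $Z(z)=0$.

{\it Step 3: $F$ lies in some $\BB(N)$.} We may take powers of $F$ and multiply by powers of $\Delta$. So assume that $F$ is a modular function and $\nu\in\Z$. Since $\MM$ is spanned by integral forms, after taking a further power we have $A(n)=\sum_{i=0}^l\omega_iA^{(i)}(n)$. Here the $A^{(i)}(n)$ are integers and $\omega_0=1,\omega_1,\dots,\omega_l$ are linearly independent over $\Q$. Put $F_0=q^\nu\prod(1-q^n)^{A^{(0)}(n)}$, and $F_i=\prod(1-q^n)^{A^{(i)}(n)}$ for $i\ge1$. These series lie in $\Z((q))=\Z((X))$, where $X=1/j$, and
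\begin{equation}\label{dlog}
\frac{dF}F=\sum_i\omega_i\frac{dF_i}{F_i}.
\end{equation}
The series $F$ is algebraic over $\C(X)$, and $\operatorname{Aut}(\C)$ preserves algebraic series. The conjugates of the vector $(\omega_i)$ span $\C^{l+1}$. Hence each $d\log F_i/dX$ is algebraic.

A power series with integer coefficients and algebraic logarithmic derivative is algebraic, by a theorem of D.~V.~and G.~V.~Chudnovsky (\cite{CC}; see \cite{KR} \S4 for this form). So $F$ and all $F_i$ are meromorphic on one compact Riemann surface. Comparing residues in \eqref{dlog} shows that $F_i$ has no zeros or poles for $i\ge1$. Thus $F=F_0$ has integer coefficients.

By Step 2, $F$ becomes holomorphic after multiplication by an integral polynomial in $j$ and a power of $\Delta$. A holomorphic modular form with integer coefficients on a subgroup of finite index is modular on a congruence subgroup \cite{CDT}. As $F$ has period $1$, it is modular on some $\Gamma_1(N)$, and $F\in\BB(N)$.

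{\it Step 4: $\Lambda(F)=0$.} By \eqref{key} and Lemma \ref{Lambda}(i), $\Lambda(Z)|S_d=\Lambda(Z|S_d)=0$. Since $d\in S_d$, the $d$-th coefficient of $\Lambda(Z)$ vanishes for every $d$.

(iii) Suppose that $F$ is scalar. In Step 1, $A_d(n)$ is then the coefficient of $q^{n^2}$ in $h$ for every $n$. Lemma \ref{sieve} shows that $G_d-\sum_\chi\chi(r)G_{h^\chi}$ has no poles, for each $r$ prime to $R$. Averaging over $r$ leaves only the trivial character. So $Z|S_d$ is fixed by $\iota_p$, by Lemma \ref{lift}. Thus $(Z-\iota_pZ)|S_d=0$ for all $d$, and the argument of Step 2 gives $Z=\iota_pZ$. By Lemma \ref{basis} this is the stated symmetry of the polar parts.

Conversely assume that symmetry. The sign changes act on $H_M^!$, so by averaging we can choose the $f_M$ to be invariant under them. Now $n^2\equiv n'^2\pmod{4N^2}$ implies $n\equiv\pm n'$ modulo each prime power dividing $2N$. Let $r$ run over integers whose squares represent the squares modulo $4N^2$ once each. Then
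$$\frac12\sum_{k\in\Z}\lambda(k)q^{k^2}+\sum_{M\in\EE(N)}\sum_r\sum_{D\equiv r^2\,(4N^2)}c_M(D,r)q^D$$
lies in $\MM$ and has coefficient $A(n)$ at $q^{n^2}$ for all $n\ge1$.

(iv) By Lemma \ref{descent}, the kernel of $\cl$ on $\DD_N$ contains $\dv\BB(N)$. It is spanned by this group, since a rational divisor of torsion class has a multiple which is the divisor of a function over $\Q$. By the Manin--Drinfeld theorem, $\cl$ commutes with the Hecke operators prime to $N$ and with pull-back along $\tau\mapsto d\tau$. So does $\Lambda$, by Lemma \ref{Lambda}(i).

By (F5) and Lemma \ref{Lambda}(ii), $\cl$ factors through $\Lambda:\DD_N\to S^-(N)$. At its own level $M$, a newform $g$ is sent to a vector $y_g$ in the $g$-isotypic part of $J_0(M)(\Q)\otimes\C$. At level $N$, the form $g(d\tau)$ is sent to a non-zero multiple of the corresponding pull-back of $y_g$. The pull-backs of the non-zero $y_g$ are linearly independent, by the Atkin--Lehner decomposition of $J_0(N)$. Hence $\Lambda(\ker\cl)$ is spanned by the $g(d\tau)$ with $y_g=0$.

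Finally, $y_g=0$ if and only if all classes in $\cl(\DD_M)$ have zero $g$-component. By Lemma \ref{basis} it suffices to test the $Z(f)$ with $f\in H_M$, since the other generators come from lower levels. By (F5), the condition is $L'(g,1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thompson}]
If $P(t)$ is a Borcherds product, Theorem \ref{class}(ii) shows that it has rational coefficients and that its zeros in $\HH$ are CM points. This gives the conditions on $P$.

Conversely assume these conditions. Since $\Gamma$ is commensurable with $SL_2(\Z)$, it acts on $\HH$ through $GL_2^+(\Q)$ and preserves CM points. So $P(t)\in\BB(N)$. By Theorem \ref{class}(i), $\Lambda(P(t))$ is a cusp form of weight $2$ on $\Gamma$, and it vanishes because the genus is zero. Hence $P(t)$ is a Borcherds product and the $f_M$ of Theorem \ref{formula} are weakly holomorphic. By \cite{McGraw} they can be chosen with rational coefficients, and then $\lambda$ is rational. The last assertion was shown at the end of \S3.
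\end{proof}

\section{Some examples}
\begin{Exm}
\underline{$\Gamma=\Gamma_0(N)^*$}\quad In the situation of $(*)$, the divisor of $\mathcal H_d(t)$ is a multiple of $\sum_\beta Z_{N,-d,\beta}$. So only $f_N$ has a polar part, and $c_N(D,\beta)$ can be taken independent of the square root $\beta$ of $D$. If $N$ has $\omega$ prime factors, there are $2^{\omega-s(n,N)}$ classes $\beta$ with $\beta^2\equiv n^2\pmod{4N}$. Passing from $f_N$ to the sum of its components therefore produces the factor $2^{s(n,N)}$ in $(*)$.

The condition of Theorem \ref{class}(iii) is automatic when $N$ is a prime power. In particular, for $N=4$, where $(*)$ fails, every product in Theorem \ref{Thompson} is still scalar.
\end{Exm}

\begin{Exm}
\underline{$\Gamma=\Gamma_0(2)$, $D=-4$}\quad Let $s=(\eta(\tau)/\eta(2\tau))^{24}$. The Thompson series of class 2B is $t=s+24=q^{-1}+276q-2048q^2+\cdots$, and $t(i)=536$. The divisor of $t-536$ is not Fricke invariant, so it is not $Z(f)$ for any $f\in H_2$. In the basis of Lemma \ref{basis} it is $Z_{1,-4,0}-Z_{2,-4,2}$. With $t^*=s+24+4096/s$, the Hauptmodul of $\Gamma_0(2)^*$, we have
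$$t-536=(j-1728)^{1/2}\,(t^*+104)^{-1/4}\,s^{3/4}.$$
The first two factors come from the forms (see \cite{Zagier,Kim1})
\begin{align*}
f_{4,1}&=q^{-4}+492q+143376q^4+565760q^5+18473000q^8+51180012q^9+\cdots,\\
f_{4,2}&=q^{-4}-52q+272q^4+2600q^8-8244q^9+\cdots.
\end{align*}
The third gives $\lambda(n)=18$ for odd $n$ and $\lambda(n)=0$ for even $n$. Hence
\begin{align*}
A(1)&=492+26+18=536,\\
A(2)&=143376-272=143104,\\
A(3)&=51180012+4122+18=51184152,
\end{align*}
in agreement with the expansion of $t-536$.
\end{Exm}

\begin{Exm}
\underline{$\Gamma=\Gamma_0(6)$, $D=-23$}\quad Let $t$ be the Thompson series for $\Gamma_0(6)$, and let $P$ be the minimal polynomial of its value at the root of $[6,1,1]$. Then $\dv P(t)=Z_{6,-23,1}+Z_{6,-23,-1}$, so $c_6(-23,1)=1$ and $c_6(-23,5)=0$. Since $5\equiv1\pmod4$ and $5\equiv-1\pmod3$, the Borcherds product $P(t)$ is not scalar. Thus no single form of weight $1/2$, of any level, gives its exponents, and the periodic sequences in Theorem \ref{Thompson} are necessary.
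\end{Exm}

\begin{thebibliography}{99}
\bibitem{BL} L. Beneish and H. Larson, {\it Traces of singular values of Hauptmoduln}, arXiv:1407.4479.
\bibitem{B92} R. E. Borcherds, {\it Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. 109 (1992).
\bibitem{B95} R. E. Borcherds, {\it Automorphic forms on $O_{s+2,2}(\R)$ and infinite products}, Invent. Math. 120 (1995).
\bibitem{B98} R. E. Borcherds, {\it Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998).
\bibitem{BF} J. H. Bruinier and J. Funke, {\it On two geometric theta lifts}, Duke Math. J. 125 (2004).
\bibitem{BO} J. H. Bruinier and K. Ono, {\it Heegner divisors, $L$-functions and harmonic weak Maass forms}, Ann. of Math. 172 (2010).
\bibitem{BS} J. H. Bruinier and M. Schwagenscheidt, {\it A converse theorem for Borcherds products on $X_0(N)$}, Nagoya Math. J. 240 (2020); arXiv:1806.09577.
\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, {\it The unbounded denominators conjecture}, J. Amer. Math. Soc. 38 (2025).
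\bibitem{CC} D. V. Chudnovsky and G. V. Chudnovsky, {\it Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, in Lecture Notes in Math. 1135, Springer, 1985.
\bibitem{Clark} P. L. Clark, {\it CM elliptic curves: volcanoes, reality and applications}, arXiv:2212.13316.
\bibitem{DHR} J. F. R. Duncan, J. A. Harvey and B. C. Rayhaun, {\it Modular products and modules for finite groups}, arXiv:2202.08271.
\bibitem{GI} W. T. Gan and A. Ichino, {\it The Shimura--Waldspurger correspondence for $Mp_{2n}$}, Ann. of Math. 188 (2018).
\bibitem{GKZ} B. Gross, W. Kohnen and D. Zagier, {\it Heegner points and derivatives of $L$-series II}, Math. Ann. 278 (1987).
\bibitem{GZ} B. Gross and D. Zagier, {\it Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986).
\bibitem{KR} C. Kassel and C. Reutenauer, {\it Algebraicity of the zeta function associated to a matrix over a free group algebra}, Algebra Number Theory 8 (2014).
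\bibitem{Kim1} C. H. Kim, {\it Borcherds products associated with certain Thompson series}, Compos. Math. 140 (2004); arXiv:math/0203076.
\bibitem{Kim2} C. H. Kim, {\it Traces of singular values and Borcherds products}, Bull. London Math. Soc. 38 (2006).
\bibitem{KL} D. Kubert and S. Lang, {\it Modular Units}, Springer, 1981.
\bibitem{LZ} Y. Li and S. Zemel, {\it Shimura lifts of weakly holomorphic modular forms}, arXiv:1511.09018.
\bibitem{McGraw} W. J. McGraw, {\it The rationality of vector valued modular forms associated with the Weil representation}, Math. Ann. 326 (2003).
\bibitem{Shimura} G. Shimura, {\it Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton Univ. Press, 1971.
\bibitem{Shintani} T. Shintani, {\it On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. 58 (1975).
\bibitem{SZ} N.-P. Skoruppa and D. Zagier, {\it Jacobi forms and a certain space of modular forms}, Invent. Math. 94 (1988).
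\bibitem{Wald} J.-L. Waldspurger, {\it Correspondances de Shimura et quaternions}, Forum Math. 3 (1991).
\bibitem{Zagier} D. Zagier, {\it Traces of singular moduli}, in Motives, Polylogarithms and Hodge Theory, Part I, International Press, 2002.
\bibitem{Zhang} Y. Zhang, {\it Half-integral weight modular forms and modular forms for Weil representations}, arXiv:1705.07546.
\end{thebibliography}
\end{document}
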